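# Coherent States for a Relativistic Spinless Particle: All Scalar Potentials with a Local Annihilation Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional Klein–Gordon equation is studied for a general scalar potential. We determine all potentials for which a differential annihilation operator, of any finite order, has eigenstates that stay coherent in time. Those of lowest order $N+1$ form a family with $N$ shape parameters and are given by an explicit Fredholm determinant. The relativistic Pöschl–Teller potential is the case $N=0$, and it is the only symmetric potential with equally spaced levels. The coherent states are obtained in closed form, with a positive resolution of unity on an explicit range of parameters. In two or more dimensions no central scalar potential has equally spaced levels.

## 1 Introduction

Coherent states give the closest quantum description of a classical oscillation. For the harmonic oscillator one family of states [1] is at the same time

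- I. the set of eigenstates of the annihilation operator,
- II. a set of minimum-uncertainty wave packets,
- III. the set of displaced ground states.

For other systems these properties separate [2], and several relativistic extensions have been proposed [3].

Haghighat and Dadkhah [4] applied definition I to the Klein–Gordon (KG) equation with a scalar potential $S$. They found one potential whose states remain exactly coherent, the relativistic Pöschl–Teller (PT) potential $m+S=\pm m/\cos\omega x$. Its annihilation operator is *local*: it is a differential operator of first order in $d/dx$ and in the energy. Locality is the substantial requirement, since every equally spaced spectrum has an abstract lowering operator.

For the Schrödinger equation, ladder operators of higher order lead to the fourth and fifth Painlevé equations [5]. The work closest to ours is that of Marquette and Parr [6], who study ladder operators that are polynomial in the square root of a Schrödinger operator. They solve the determining equations at orders one to four. They find the symmetric PT potential, the general PT potential, and potentials built from Painlevé VI (see also [7]). As they stress, these ladder relations are formal, and they analyze the self-adjoint spectra for special Painlevé solutions.

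In this paper we solve the problem of [4] at all orders and for the self-adjoint operator. We give a complete list without repetitions, and prove that every potential on it has no interior singularity and has exactly the required spectrum. To our knowledge no such classification was known.

We use three existing ideas. The first is the deformation of norming constants [8, 9], applied to finitely many PT levels in [10]. The second is a uniqueness theorem of Eckhardt [11] (see also [12]). The third is that a rational ratio of consecutive residues produces a difference equation through Liouville's theorem, as in Borodin's work on discrete Riemann–Hilbert problems [13].

Section 2 sets up the problem. Section 3 labels each potential with equally spaced levels by a positive sequence, and section 4 constructs potentials from such sequences. Section 5 gives the classification. The coherent states are treated in section 6 and higher dimensions in section 7.

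## 2 KG Equation for a General Scalar Potential

With $\hbar=c=1$ the KG equation is

$$-\partial_t^2\psi=K\psi,\qquad K=-\frac{d^2}{dx^2}+Q(x),\qquad Q=(m+S)^2. \tag{1}$$

The particle moves on an open interval $I$, finite or infinite, and $K$ is the Friedrichs extension from $C_c^\infty(I)$. We call $Q$ a **well** if it is continuous, $Q\ge -C$ for some $C\ge0$, and $K$ has purely discrete spectrum $0<E_0^2<E_1^2<\cdots$. Nothing else is assumed at the ends of $I$. A well comes from a real $S$ exactly when $Q\ge0$.

The Feshbach–Villars Hamiltonian is $\sigma_3\mathcal H$ with $\mathcal H=\sqrt K$ [4]. We work in the positive-energy sector, with real normalized eigenfunctions $u_n$.

A **local operator** is given by

$$A(k)=a(x,k)+b(x,k)\frac{d}{dx},\qquad Au_n=A(E_n)u_n, \tag{2}$$

where $a,b$ are polynomials in $k$ with $C^1$ coefficients. Its order is $\max(\deg a,\,1+\deg b)$. For smooth $Q$, Eq. (1) reduces every differential operator in $\partial_x$ and $i\partial_t$ with smooth time-independent coefficients to this form. We call $A$ an **annihilation operator** if

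$$Au_0=0,\qquad Au_n=c_nu_{n-1},\quad c_n\ne0\quad(n\ge1). \tag{3}$$

Its eigenstates are $\sum_n\alpha^nu_n/(c_1\cdots c_n)$. A well is **coherent** if it has a local annihilation operator with a normalizable eigenstate, $\alpha\neq0$, which remains an eigenstate at all times.

Coherence requires $e^{-i(E_n-E_{n-1})t}$ to be independent of $n$ for all $t$, so that $E_n=\omega(n+\lambda)$. We choose units with $\omega=1$; the general case follows from $Q(x)\to\omega^2Q(\omega x)$. For every compact interval $J\subset I$ the min-max principle gives

$$\frac{\pi^2(n+1)^2}{|I|^2}-C\le(n+\lambda)^2\le\frac{\pi^2(n+1)^2}{|J|^2}+\max_JQ .$$

Letting $n\to\infty$ shows that, after a translation, equal spacing forces

$$I=(0,\pi),\qquad E_n=n+\lambda,\qquad\lambda\ge1. \tag{4}$$

We next construct solutions of $-f''+Qf=k^2f$ that vanish at one wall. For the rest of this section $Q\ge-C$ is any continuous function on $(0,\pi)$. The form domain of $K$ lies in $H_0^1$, so the spectrum is a discrete set $\{z_n\}$.

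A solution with $f(0+)=0$ is unique up to a factor. Otherwise, for any small $\epsilon$, a nonzero solution would vanish at both $0$ and $\epsilon$. The distributional inequality $|f|''\ge-(C+|k|^2)|f|$ would then give $\max|f|\le(C+|k|^2)\epsilon^2\max|f|$ on $(0,\epsilon)$, which is impossible.

For existence put $\xi^2=k^2+C$, so that $|\mathrm{Im}\,\xi|\le|\mathrm{Im}\,k|$. The solution with $\phi_\epsilon(\epsilon)=0$ and $\phi'_\epsilon(\epsilon)=1$ obeys

$$\phi_\epsilon(x)=\frac{\sin\xi(x-\epsilon)}{\xi}+\int_\epsilon^x\frac{\sin\xi(x-y)}{\xi}\,(Q(y)+C)\,\phi_\epsilon(y)\,dy .$$

Let $h_\epsilon$ be this solution for $\xi=0$. Since $Q+C\ge0$ and $|\sin(\xi t)/\xi|\le te^{t|\mathrm{Im}\,\xi|}$, iteration gives $|\phi_\epsilon|\le h_\epsilon e^{x|\mathrm{Im}\,k|}$. Substituting back bounds $|\xi\phi_\epsilon|$ and $|\phi_\epsilon'|$ by $h_\epsilon'e^{x|\mathrm{Im}\,k|}$.

Divide by $h_\epsilon(\pi/2)$. By convexity the rescaled $h_\epsilon$ is at most $2x/\pi$ on $(\epsilon,\pi/2)$. As it solves a fixed equation, it is therefore bounded in $C^1$ on compact sets, uniformly in $\epsilon$. By Montel's theorem a sequence $\epsilon\to0$ gives a limit $\phi(x,k)$ with $\phi(0+,k)=0$. In the same way we obtain $\chi(x,k)$ with $\chi(\pi-,k)=0$. Both are even real entire functions of $k$, and

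$$(1+|k|)|\phi|+|\phi'|\le C_xe^{x|\mathrm{Im}\,k|},\qquad (1+|k|)|\chi|+|\chi'|\le C_xe^{(\pi-x)|\mathrm{Im}\,k|}. \tag{5}$$

The Dirichlet eigenvalues on $(\epsilon,\pi-\epsilon)$ decrease to the $z_n$. Passing to the limit in the Hadamard product of the Wronskian gives

$$W(k)=\phi'\chi-\phi\chi'=\text{const}\cdot\prod_n\Big(1-\frac{k^2+C}{z_n+C}\Big). \tag{6}$$

The constant is positive, by convexity at $\xi=0$. The resolvent kernel is $\phi(x_<)\chi(x_>)/W$, and its diagonal is

$$G(x,k)=\frac{\phi(x,k)\chi(x,k)}{W(k)}=\sum_n\frac{u_n(x)^2}{z_n-k^2}. \tag{7}$$

Eq. (6) and the residues of (7) show that $\phi(\cdot,k)$ and $\chi(\cdot,k)$ are nonzero solutions for every $k$.

We shall use two consequences.

**(U)** Suppose a family of solutions vanishes at $x=0$, is nonzero for every $k$, and is even, entire and of exponential type in $k$. Then it is a constant multiple of $\phi$, because the ratio is an even, zero-free entire function of order at most one. The same holds for $\chi$.

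**(G)** For large $\kappa$ we have $G(x,i\kappa)\ge c_x/\kappa$ with $c_x>0$. This follows by inserting a tent function of width $1/\kappa$ into $G(x,i\kappa)=\sup_f|f(x)|^2/\langle f,(K+\kappa^2)f\rangle$.

## 3 Spectral Data for Equally-Spaced Levels

Let $Q$ be a well satisfying (4). By (6) we may normalize

$$W(k)=\frac1{\Gamma(\lambda+k)\Gamma(\lambda-k)}. \tag{8}$$

Stirling's formula gives $|W|\asymp|k|^{1-2\lambda}e^{\pi|\mathrm{Im}\,k|}$ for large $k$ at distance at least $1/4$ from the zeros. Liouville's theorem then gives a division rule.

**(D)** An entire function that vanishes at all $\pm E_n$ and is bounded by a polynomial in $|k|$ times $e^{\pi|\mathrm{Im}\,k|}$ equals $W$ times a polynomial. The degree is controlled by that bound.

The residues of (7) give $\phi\chi=(-1)^n\nu_nu_n^2$ at $k=E_n$, where

$$\nu_n=\frac{n!}{2E_n\Gamma(n+2\lambda)}\asymp n^{-2\lambda}.$$

Hence there are **coupling constants** $\beta_n>0$ such that, at $k=\pm E_n$,

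$$\phi=(-1)^n\beta_n\chi,\qquad \phi^2=\beta_n\nu_nu_n^2,\qquad\chi^2=\beta_n^{-1}\nu_nu_n^2. \tag{9}$$

They are defined up to a common factor.

To show that they determine $Q$ we use the following theorem [11]. *Let $\{z_n\}$ be a discrete set of nonzero reals with $\sum1/|z_n|<\infty$, and put $W_0(z)=\prod(1-z/z_n)$. Let the real numbers $\eta_n$ satisfy $\eta_n/(z_nW_0'(z_n))\le0$. Then there is exactly one pair of real entire functions $\Phi_\pm$ of exponential type zero such that $\Phi_\pm(0)=1$, $\Phi_-(z_n)=\eta_n\Phi_+(z_n)$, and $\mathrm{Im}(z\Phi_-\Phi_+/W_0)\ge0$ for $\mathrm{Im}\,z>0$.*

Put $Y(x)=\phi(x,0)/\chi(x,0)$. It is positive by (7), and $Y'=W(0)/\chi(x,0)^2>0$. It runs from $0$ to $\infty$, since otherwise a solution with $k=0$ would vanish at both walls. By (7) and (9), the functions

$$\Phi_-(z)=\frac{\phi(x,\sqrt z)}{\phi(x,0)},\qquad\Phi_+(z)=\frac{\chi(x,\sqrt z)}{\chi(x,0)}$$

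solve Eckhardt's problem with $\eta_n=(-1)^n\beta_n/Y(x)$.

Let $\hat Q$ be a second well with the same $\lambda$ and $\beta_n$, and choose $\hat x$ with $\hat Y(\hat x)=Y(x)$. The two pairs $\Phi_\pm$ then coincide. By (5),

$$\phi(x,i\kappa)\chi(x,i\kappa)=O\big(e^{(\pi-|x-\hat x|)\kappa}\big),$$

which contradicts (G) and (8) unless $\hat x=x$. Thus $\hat Y=Y$. Differentiation gives $\hat\chi(x,0)^2=\chi(x,0)^2$, and so $\hat Q=Q$. This proves:

**Proposition 1.** *A well with levels $n+\lambda$ is determined by $\lambda$ and the ratios $\beta_n/\beta_{n-1}$.*

The basic example is the general PT well. For $|s|\le\lambda-1$ and $\lambda_\pm=\lambda\pm s$ it is

$$Q_s(x)=\frac{\lambda_-(\lambda_--1)}{4\sin^2(x/2)}+\frac{\lambda_+(\lambda_+-1)}{4\cos^2(x/2)}\ \ge\ (\lambda-1)^2. \tag{10}$$

Its levels are $n+\lambda$, and its normalized eigenfunctions are

$$v_n\propto\sin^{\lambda_-}(x/2)\cos^{\lambda_+}(x/2)\,P_n^{(\lambda_--1/2,\,\lambda_+-1/2)}(\cos x).$$

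By (U), its solution $\phi_s$ is a constant multiple of

$$\sin^{\lambda_-}(x/2)\cos^{\lambda_+}(x/2)\;{}_2F_1\big(\lambda-k,\lambda+k;\lambda_-+\tfrac12;\sin^2(x/2)\big),$$

and $\chi_s$ follows from $x\to\pi-x$, $s\to-s$. The values of the Jacobi polynomials at $\pm1$ give

$$\beta_n^{(s)}=\frac{\Gamma(E_n+\frac12+s)}{\Gamma(E_n+\frac12-s)}. \tag{11}$$

Reflection of any well replaces $\beta_n$ by $1/\beta_n$. A symmetric well therefore has constant $\beta_n$, and by Proposition 1 it equals $Q_0=\lambda(\lambda-1)/\sin^2x$. Thus *the potential of [4] is the only symmetric well with equally spaced levels*, the square well being its limiting case $\lambda=1$.

## 4 Construction of Potentials with Equally-Spaced Levels

We now change infinitely many coupling constants of $Q_s$ at once, keeping control of the potential up to the walls. Let $t_n>0$ satisfy

$$\theta_n=t_n-1=\frac{\gamma}{E_n^2}+\rho_n,\qquad\delta=|\gamma|+\sup_nE_n^4|\rho_n|<\infty, \tag{12}$$

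and put $t_*=\inf t_n\in(0,1]$. On $\ell^2$ define $\Theta=\mathrm{diag}(\theta_n)$, $E=\mathrm{diag}(E_n)$ and $M_{nl}(x)=\int_0^xv_nv_l$. We set

$$\tau(x)=\det\big(1+\Theta M(x)\big),\qquad g=(\log\tau)',\qquad Q=Q_s-2g'. \tag{13}$$

The matrix $M(x)$ represents multiplication by the indicator of $(0,x)$, so it is a strongly continuous orthogonal projection. Since $\Theta$ is of trace class and $1+M\Theta M\ge t_*$, we have $\tau>0$. The operator $X=M(1+M\Theta M)^{-1}M$ is strongly continuous in $x$, with

$$\|X\|\le1/t_*,\qquad(1+\Theta M)^{-1}=1-\Theta X .$$

We first need bounds on $\mathbf v=(v_n)$. Let $G_s(x,y)$ be the resolvent kernel of $Q_s$ at $k=0$. Because $Q_s\ge0$, the positive solution $\phi_s(x,0)$ increases and $\chi_s(x,0)$ decreases. Hence $W=\phi_s'\chi_s+\phi_s|\chi_s'|$, which gives $|\partial_xG_s(x,y)|\le1$ and $|\frac d{dx}G_s(x,x)|\le1$. By (7) and Parseval's identity,

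$$\|E^{-1}\mathbf v\|^2=G_s(x,x)\le\pi,\qquad\|E^{-2}\mathbf v'\|^2=\int_0^\pi|\partial_xG_s(x,y)|^2dy\le\pi .$$

Both vectors have continuous components and continuous norms, so they are continuous in $\ell^2$. It follows that $\mathbf f=\Theta\mathbf v$ and $\mathbf f'$ are continuous, with norms at most $\delta\sqrt\pi$. Also $F=\sum\theta_nv_n^2$ is $C^1$, with

$$F'=\gamma\frac d{dx}G_s(x,x)+2\sum\rho_nv_nv_n',\qquad |F|\le\pi\delta,\quad|F'|\le2\pi\delta .$$

Put $R=(1+\Theta M)^{-1}\Theta$ and $\mathbf w=(1-\Theta X)\mathbf f$, and define

$$\tilde\phi=\phi_s-\mathbf w^T\!\int_0^x\mathbf v\phi_s,\qquad\tilde\chi=\chi_s+\mathbf w^T\!\int_x^\pi\mathbf v\chi_s. \tag{14}$$

Suppose first that $\Theta$ has finite rank, which is the classical case [8]. Then $\mathbf w=R\mathbf v$, $g=\mathbf v^T\mathbf w$, and

$$R'=-\mathbf w\mathbf w^T,\qquad[E^2,M]=\mathbf v\mathbf v'^T-\mathbf v'\mathbf v^T,\qquad[E^2,R]=-R[E^2,M]R .$$

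These identities give $\mathbf w'=(1-\Theta X)\mathbf f'-g\mathbf w$, $\mathbf w''=(Q-E^2)\mathbf w$, and

$$g=F-\mathbf f^TX\mathbf f,\qquad g'=F'-2\mathbf f'^TX\mathbf f-g^2. \tag{15}$$

We also have $(E^2-k^2)\int_0^x\mathbf v\phi_s=\mathbf v\phi_s'-\mathbf v'\phi_s$. Differentiating (14) twice therefore gives $\tilde\phi''=(Q-k^2)\tilde\phi$, and likewise for $\tilde\chi$.

In the general case, truncate $\Theta$ to $n<L$ and let $L\to\infty$. By the bounds above, $\tau$, $F$, $X$, $\mathbf f$, $\mathbf f'$, $g$, $\mathbf w$ and $\mathbf w'$ converge locally uniformly. So do $\tilde\phi$, $\tilde\chi$ and their first derivatives. Writing $g'\tilde\phi=(g\tilde\phi)'-g\tilde\phi'$, we see that (15) and the differential equations hold in the limit as distributions. The right side of the formula for $g'$ is continuous and bounded. Hence the equations hold classically, and

$$|Q-Q_s|\le B, \tag{16}$$

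where $B$ depends only on upper bounds for $\delta$ and $1/t_*$.

The correction to $\phi_s$ in (14) is at most $\|\mathbf w\|\,\|\phi_s\|_{L^2(0,x)}$, so $\tilde\phi/\phi_s\to1$ as $x\to0$. Similarly $\tilde\chi/\chi_s\to1$ as $x\to\pi$. By (U), the functions (14) are the solutions $\phi,\chi$ of $Q$ up to constants.

Now take $k=E_n$ and write $\phi_s=cv_n$, $\chi_s=c'v_n$ and $\tilde v_n=v_n-(M\mathbf w)_n$. The equation $(1+\Theta M)\mathbf w=\Theta\mathbf v$ says that $w_n=\theta_n\tilde v_n$. Therefore

$$\tilde\phi=c\,\tilde v_n,\qquad\tilde\chi=c'(\tilde v_n+w_n)=c't_n\tilde v_n .$$

So each $E_n^2$ is an eigenvalue, with coupling constant $\beta_n^{(s)}/t_n$.

There are no other eigenvalues. An extra one would give $z_n\le E_{n-1}^2$ for all large $n$, whereas (16) gives $z_n\ge E_n^2-B$. This proves:

**Proposition 2.** *Under (12), formula (13) defines a well with levels $n+\lambda$ and coupling constants $\beta_n^{(s)}/t_n$. It satisfies (16).*

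## 5 Potentials with a Local Annihilation Operator

Let $Q$ be a coherent well with annihilation operator $A$. We first extend the lowering relation from the eigenvalues to all complex $k$. For $x+y<\pi$ consider the entire function

$$\Delta(k)=(A(k)\phi)(x,k)\,\phi(y,k-1)-(A(k)\phi)(y,k)\,\phi(x,k-1).$$

By (3) it vanishes at $k=\lambda+1,\lambda+2,\dots$. By (5) it is $O((1+|k|)^Le^{c|\mathrm{Im}\,k|})$ for some $L$, with $c=x+y<\pi$. Carlson's theorem [14] says that such a function is identically zero.

Since $y$ can be taken arbitrarily small, the ratio $A(k)\phi(k)/\phi(k-1)$ is independent of $x$ on all of $(0,\pi)$. It is entire because $\phi(\cdot,k-1)$ never vanishes identically. The same argument applies at the other wall, so

$$A(k)\phi(k)=p(k)\phi(k-1),\qquad A(k)\chi(k)=-q(k)\chi(k-1). \tag{17}$$

The product $p(k)W(k-1)$ is the Wronskian of $A(k)\phi(k)$ and $\chi(k-1)$. By (5) and (D), $p$ is a polynomial, and similarly so is $q$.

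We evaluate (17) at $k=E_0$, at $k=E_n$, and at $k=1-E_n=-E_{n-1}$. Using (3) and (9), we find for $n\ge1$

$$p(\lambda)=q(\lambda)=0,\qquad p(E_n)\beta_{n-1}=q(E_n)\beta_n,\qquad p(1-E_n)\beta_n=q(1-E_n)\beta_{n-1}. \tag{18}$$

Here $p(E_n)$ and $q(E_n)$ are nonzero because $c_n\ne0$. The rational function $r=p/q$ thus satisfies $r(E_n)=\beta_n/\beta_{n-1}>0$, so it is real. The last two relations give $r(k)r(1-k)=1$, and positivity then forces $r(\infty)=1$. In lowest terms,

$$r(k)=\prod_{j=1}^N\frac{k-\frac12+\mu_j}{k-\frac12-\mu_j},\qquad\text{so that}\qquad\beta_n=\prod_{j=1}^N\frac{\Gamma(E_n+\frac12+\mu_j)}{\Gamma(E_n+\frac12-\mu_j)} \tag{19}$$

up to a common factor.

Put $s=\sum\mu_j$. Then $\beta_n\asymp n^{2s}$, and (5) and (9) give $u_n(x)^2=O(n^{2(\lambda-1-|s|)})$ for each $x$. If $|s|>\lambda-1$, then $u_n(x)\to0$. Eq. (7) would give $G(x,i\kappa)=o(1/\kappa)$, contrary to (G).

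Define $\Pi(k)=\prod_j\big((k-\tfrac12)^2-\mu_j^2\big)$. We have shown that the data $(\lambda;\mu_1,\dots,\mu_N)$ are **admissible**, meaning that:

- (a) the list $\mu_1,\dots,\mu_N$ is invariant under complex conjugation, and $\mu_i+\mu_j\ne0$ for all $i,j$, including $i=j$;
- (b) $\Pi(n+\lambda)>0$ for all $n\ge1$;
- (c) $|s|\le\lambda-1$.

Conversely, take admissible data. By (a) and (b) the numbers $\beta_n$ in (19) are finite and positive. Stirling's series gives

$$\log\frac{\Gamma(k+\frac12+\mu)}{\Gamma(k+\frac12-\mu)}=2\mu\log k-\frac{\mu^3-\mu/4}{3k^2}+O(k^{-4}).$$

Therefore

$$t_n=\frac{\Gamma(E_n+\frac12+s)}{\Gamma(E_n+\frac12-s)}\prod_{j=1}^N\frac{\Gamma(E_n+\frac12-\mu_j)}{\Gamma(E_n+\frac12+\mu_j)}=1+\frac{\sum_j\mu_j^3-s^3}{3E_n^2}+O(E_n^{-4}). \tag{20}$$

This has the form (12), so Proposition 2 supplies a well with coupling constants (19).

It remains to construct its annihilation operator. Put

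$$p(k)=(k-\lambda)\prod_j\big(k-\tfrac12+\mu_j\big),\qquad q(k)=(k-\lambda)\prod_j\big(k-\tfrac12-\mu_j\big).$$

These polynomials satisfy (18). Solving the linear equations (17) for $a$ and $b$ gives

$$a=-\frac{p\,\phi(k-1)\chi'(k)+q\,\chi(k-1)\phi'(k)}{W(k)},\qquad b=\frac{p\,\phi(k-1)\chi(k)+q\,\chi(k-1)\phi(k)}{W(k)}. \tag{21}$$

By (9) and (18), both numerators vanish at every $\pm E_n$. By (5) and (D), $a$ and $b$ are polynomials in $k$ whose degrees are bounded independently of $x$. Interpolation at real points where $W\ne0$ shows that their coefficients are real and $C^1$. So $A$ is local, and (17) gives (3).

To find the order we take the Wronskian of the two equations (17). Since $W(k-1)/W(k)=(\lambda+k-1)/(\lambda-k)$, the result is

$$a^2+ab'-a'b+(k^2-Q)b^2=(k-\lambda)(k+\lambda-1)\,\Pi(k). \tag{22}$$

If $A$ has order $d$, the coefficient of $k^{2d}$ on the left is $a_d^2+b_{d-1}^2\not\equiv0$, where subscripts denote coefficients in $k$. Hence $d=N+1$.

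By (18), the polynomials in (17) for any other local annihilation operator are $p$ and $q$ times a common polynomial. That operator is therefore $A$ times a polynomial in $\mathcal H$.

Finally, (9) and (17) give

$$c_n^2=p(E_n)^2\frac{\beta_{n-1}\nu_{n-1}}{\beta_n\nu_n}=n(n+2\lambda-1)\frac{E_n}{E_{n-1}}\Pi(E_n). \tag{23}$$

This tends to infinity, so the eigenstates are normalizable for every $\alpha$. They remain eigenstates because the levels are equally spaced. Together with Proposition 1, this proves our main result.

**Theorem.** *Up to translation and scaling, coherent wells are in one-to-one correspondence with admissible data $(\lambda;\mu_1,\dots,\mu_N)$, where $N\ge0$ and the $\mu_j$ are unordered. The well is*

$$Q(x)=Q_s(x)-2\frac{d^2}{dx^2}\log\det\Big[\delta_{nl}+(t_n-1)\int_0^xv_nv_l\,dy\Big]_{n,l\ge0},\qquad0<x<\pi, \tag{24}$$

*with $s=\sum\mu_j$ and $t_n$ given by (20). Its levels are exactly $n+\lambda$, and $Q-Q_s$ is continuous and bounded. The annihilation operator (21) has order $N+1$, and every other local annihilation operator is this one times a polynomial in $\mathcal H$.*

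Real scalar potentials occur at every order. Fix any list satisfying (a) and let $\lambda$ grow. Conditions (b) and (c) eventually hold. In (20), $t_n$ is a fixed function of $E_n\ge\lambda$, so $\delta$ and $1/t_*$ stay bounded. By (10) and (16),

$$Q\ge(\lambda-1)^2-B>0$$

for all large $\lambda$, uniformly for bounded lists of a given length. Thus $S=-m+\sqrt Q$ is real on a family with $N$ shape parameters, for every $N$.

For $N=0$ we recover the potential of [4], with $A(k)=k\cos x-\sin x\,d/dx$. For $N=1$ we have $t_n=1$ and $Q=Q_s$. The cases $N=2,3$ have the orders that [6] connects with Painlevé VI, and the theorem selects exactly the solutions that are wells with a single unbroken ladder. The cases $N\ge4$ lie beyond the orders classified there. The product in (22) is the form of the norm polynomial found in [6] at low order.

Equal spacing alone is not enough. The function $r$ is fixed by the large values of $n$, but it must match $\beta_n/\beta_{n-1}$ for every $n\ge1$. Changing finitely many coupling constants of a coherent well, as in the deformations of [8, 10], therefore preserves the levels but leaves no local operator satisfying (3).

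## 6 The Coherent States and the Resolution of Unity

Choose the signs of the $u_n$ so that $c_n>0$. By (23),

$$\Lambda_n=c_1^2\cdots c_n^2=\frac{n+\lambda}{\lambda}\,n!\,(2\lambda)_n\prod_{j=1}^N\big(\lambda+\tfrac12+\mu_j\big)_n\big(\lambda+\tfrac12-\mu_j\big)_n ,$$

where $(z)_n=\Gamma(z+n)/\Gamma(z)$. For every complex $\alpha$ the normalized eigenstate of $A$ is

$$|\alpha\rangle=Z(|\alpha|^2)^{-1/2}\sum_n\frac{\alpha^n}{\sqrt{\Lambda_n}}\,u_n,\qquad Z(y)=\sum_n\frac{y^n}{\Lambda_n}, \tag{25}$$

and it evolves as $e^{-i\mathcal Ht}|\alpha\rangle=e^{-i\lambda t}|\alpha e^{-it}\rangle$.

Integration over the phase of $\alpha$ shows that

$$\int|\alpha\rangle\langle\alpha|\,Z(|\alpha|^2)\,\mathcal W(|\alpha|^2)\frac{d^2\alpha}{\pi}=1\quad\text{if}\quad\int_0^\infty y^n\,\mathcal W(y)\,dy=\Lambda_n\ \text{ for all }n .$$

Suppose the $\mu_j$ are real with $|\mu_j|<\lambda+\frac12$. A positive solution then follows by Mellin convolution, as in [15]. Since $\lambda\ge1$, the function $(y+\lambda-1)e^{-y}/\lambda$ is a probability density, and its moments are $n!(n+\lambda)/\lambda$. The gamma density $y^{z-1}e^{-y}/\Gamma(z)$ has moments $(z)_n$.

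We may therefore take for $\mathcal W$ the density of a product of independent random variables. One has the first density, and the others have gamma densities with $z=2\lambda$ and $z=\lambda+\frac12\pm\mu_j$. For $N=0$ this gives, in terms of modified Bessel functions,

$$\mathcal W(y)=\frac{2}{\lambda\Gamma(2\lambda)}\Big[y^{\lambda}K_{2\lambda-2}(2\sqrt y)+(\lambda-1)\,y^{\lambda-1/2}K_{2\lambda-1}(2\sqrt y)\Big]. \tag{26}$$

Up to normalization, this solves the moment problem with which [4] ends.

## 7 Central Potentials in Higher Dimensions

Consider $-\nabla^2+Q(r)$ in $D\ge2$ dimensions, with $Q\ge-C$ continuous for $0<r<r_0\le\infty$. Suppose that the Friedrichs operator has discrete positive spectrum and that all the energies lie in $E_0+\omega\mathbb Z$.

For angular momentum $l$ put $\nu=l+(D-2)/2$. Let $\varepsilon(\nu)^2$ be the lowest eigenvalue of

$$-\frac{d^2}{dr^2}+\frac{\nu^2-\frac14}{r^2}+Q(r).$$

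By the variational principle, $\varepsilon^2$ is a strictly increasing concave function of $\nu^2$. The bound $r^{-2}\ge r_0^{-2}$ and test functions supported near $r_0$ give $\varepsilon(\nu)/\nu\to1/r_0$.

The increments $\varepsilon(\nu+1)-\varepsilon(\nu)$ are positive multiples of $\omega$, so $r_0$ must be finite. By concavity the slopes of $\varepsilon^2$ against $\nu^2$ tend to $r_0^{-2}$, so the increments tend to $1/r_0$. Since they lie in $\omega\mathbb Z$, they eventually equal $1/r_0$. Hence $\varepsilon(\nu)-\nu/r_0$ is bounded.

On the other hand $\varepsilon(\nu)^2\ge j_\nu^2/r_0^2-C$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. Since $j_\nu-\nu\asymp\nu^{1/3}$ [16], this is a contradiction. No central scalar potential has equally spaced levels when $D\ge2$.

## Summary

We have classified the scalar potentials for which a relativistic spinless particle has exactly coherent eigenstates of a local annihilation operator.

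- i. Equally spaced levels force the well to have width $\pi/\omega$. The PT potential is the only symmetric well with such levels.
- ii. A local annihilation operator exists exactly for the potentials (24) with admissible data. Its lowest order is $N+1$, and real scalar potentials occur for every $N$.
- iii. The states (25) stay coherent for all times. They resolve unity with a positive weight when the $\mu_j$ are real and $|\mu_j|<\lambda+\frac12$.
- iv. There is no counterpart among central scalar potentials in two or more dimensions.

We proved $Q\ge0$ for all sufficiently large $\lambda$; for smaller $\lambda$ its sign must be read from (24). We have not decided whether a positive weight exists outside the range in iii.
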